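\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nor}{nor}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bm}{\mathbf m}
\newcommand{\rest}{\mathord{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

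\title[The Ax--Kochen isomorphism theorem]{The Ax--Kochen isomorphism theorem can fail for every ultrafilter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C20, 03E35, 12L10}

\begin{document}

\begin{abstract}
We show that it is consistent that, for every non-principal ultrafilter $\cD$ on $\omega$, every isomorphism between two ultraproducts modulo $\cD$ of non-archimedean local fields is an ultraproduct of isomorphisms. In particular, $\ZFC$ does not prove that there is even one non-principal ultrafilter $\cD$ on the primes for which $\prod_{\cD}\mathbf Q_p$ and $\prod_{\cD}\mathbf F_p((t))$ are isomorphic. Shelah had obtained the failure of this isomorphism for a specially constructed ultrafilter.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Ax and Kochen \cite{AK} is one of the best known applications of ultraproducts in algebra. It says that for every non-principal ultrafilter $\cD$ on the set of primes the fields
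\[
\prod_{\cD}\mathbf Q_p\qquad\text{and}\qquad\prod_{\cD}\mathbf F_p((t))
\]
are elementarily equivalent, and that they are isomorphic if the continuum hypothesis, $\CH$, holds. Shelah \cite{Sh405} proved that $\CH$ cannot simply be dropped: it is consistent that for some non-principal $\cD$ the two fields are not isomorphic. His result is a rigidity theorem for ultraproducts of valuation rings modulo this $\cD$, and \cite{Sh509} has an analogue for structures with the strong independence property. In both papers the ultrafilter is built together with the forcing. A well chosen ultrafilter can sometimes take the place of $\CH$, see for example \cite{ER}, and these papers leave open whether $\ZFC$ proves that the Ax--Kochen isomorphism exists for \emph{some} ultrafilter on the primes.

For Keisler's isomorphism theorem the corresponding question has a negative answer, by Shelah \cite{Sh326}; see also Goto \cite{Goto}. The counterexamples there are graphs designed to have different finite combinatorics. By contrast, $\mathbf Q_p$ and $\mathbf F_p((t))$ have the same residue field and value group, and they are isometric. In the opposite direction, Golshani and Shelah \cite{GS2}, continuing \cite{GS1}, showed that it is consistent with a large continuum that elementarily equivalent ultraproducts of models of size at most $\aleph_1$ are isomorphic for all ultrafilters on $\omega$.

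In this paper we answer the question negatively. We obtain a model of $\ZFC$ in which, for \emph{every} non-principal ultrafilter on $\omega$, all isomorphisms between ultraproducts of non-archimedean local fields are given coordinatewise (Theorem \ref{main} and Corollary \ref{fields}).

As in \cite{GS2}, we treat all ultrafilters at once by means of slaloms, that is, sequences of finite sets of controlled size. Inside a slalom, a problem about an isomorphism becomes a sequence of finite problems. In \cite{GS2} the finite problems can be solved, and an isomorphism is assembled from their solutions. Here we start with an isomorphism and force its values into slaloms. We then show that the finite problems must have had solutions.

In Section \ref{capturing} we prove in $\ZFC$ that an isomorphism which is captured by suitable slaloms is given coordinatewise on finite quotients. In Section \ref{forcing} we define the forcing notion and prove a localization property for its iterations. In Section \ref{rigidity} we combine the two. The plan of reflecting the ultrafilter and the isomorphism to an initial stage of a countable support iteration comes from \cite{Sh326}. The forcing uses the halving technique of Ros\l{}anowski and Shelah \cite{RS}, and the proof of Lemma \ref{pure} follows the pattern of \cite{KS,FGKS}.

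\section{Capturing an isomorphism by slaloms}\label{capturing}

By a \emph{compact valuation ring} we mean a complete discrete valuation ring $R$ with finite residue field. We write $v$ for its valuation. We fix a uniformizer $t$ and an element $\zeta$ whose residue generates the residue field, and we set $R[j]=R/t^jR$. This ring is finite, and it is generated by $t$ and $\zeta$. We use $v$ on $R[j]$ as well, with $v(0)=j$. A \emph{ball of level $i$} in $R$ or in $R[j]$, where $i\le j$, is a coset of the ideal generated by $t^i$.

\begin{definition}
A \emph{system} is a tuple $\bm=(\langle R_n:n<\omega\rangle,\langle R'_n:n<\omega\rangle,\cD,\pi)$ such that:
\begin{enumerate}
\item all $R_n$ and $R'_n$ are compact valuation rings,
\item $\cD$ is a non-principal ultrafilter on $\omega$,
\item $\pi:\prod_{\cD}R_n\to\prod_{\cD}R'_n$ is a ring isomorphism.
\end{enumerate}
We obtain $\bm^{-1}$ by exchanging the two sequences and inverting $\pi$. The system is \emph{trivial} if $\pi$ is the ultraproduct of isomorphisms $\theta_n:R_n\to R'_n$, defined for a set of $n$ in $\cD$.
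\end{definition}

\begin{notation}
Operations on sequences are coordinatewise, and $t,\zeta,t',\zeta'$ denote the sequences of the distinguished elements of $R_n$ and $R'_n$. For $u\in\prod_nR_n$, we write $\pi(u)$ for a sequence representing the image of $u/\cD$. For $a\in{}^\omega\omega$, we write $\pi_*(a)$ for a member of ${}^\omega\omega$ that equals $v(\pi(t^a))$ modulo $\cD$.
\end{notation}

Since $\pi$ preserves products and divisibility, $\pi_*$ induces an automorphism of $({}^\omega\omega/\cD,+,\le)$. Moreover $\pi$ induces an isomorphism from $\prod_{\cD}R_n[a(n)]$ onto $\prod_{\cD}R'_n[\pi_*(a)(n)]$. We do not assume that $\pi_*$ is the identity.

\begin{definition}\label{test}
A \emph{test} for $\bm$ is a tuple $(c,c',\bar u,\bar u')$ such that:
\begin{enumerate}
\item $c,c':\omega\to\omega\setminus\{0\}$ and $c'=\pi_*(c)$ modulo $\cD$,
\item $\bar u$ and $\bar u'$ are finite tuples of the same length from $\prod_nR_n$ and $\prod_nR'_n$, and $u'_l=\pi(u_l)$ modulo $\cD$ for each $l$,
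\item the pairs $(u_l,u'_l)$ include $(0,0)$ and $(1,1)$, the tuple $\bar u$ includes $t$ and $\zeta$, and the tuple $\bar u'$ includes $t'$ and $\zeta'$.
\end{enumerate}
The test is \emph{passed} if for $\cD$-many $n$ there is an isomorphism from $R_n[c(n)]$ onto $R'_n[c'(n)]$ taking $\bar u(n)$ to $\bar u'(n)$.
\end{definition}

The reversed tuple $(c',c,\bar u',\bar u)$ is a test for $\bm^{-1}$, and it is passed exactly when the original test is. By clause (3), an injective homomorphism taking $\bar u(n)$ to $\bar u'(n)$ is automatically onto.

\begin{lemma}\label{trivial}
If all tests for $\bm$ are passed, then $\bm$ is trivial.
\end{lemma}

\begin{proof}
Fix the representatives $\pi(t)$ and $\pi(\zeta)$. Let $A$ be the set of $n$ such that for every $j\ge1$ some isomorphism $R_n[j]\to R'_n[j]$ sends $t_n,\zeta_n$ to $\pi(t)(n),\pi(\zeta)(n)$. These isomorphisms are unique, hence compatible. So for $n\in A$ they converge to an isomorphism $\theta_n:R_n\to R'_n$.

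For $n\notin A$ let $c(n)$ be a value of $j$ for which there is no such isomorphism, and let $c(n)=1$ for $n\in A$. The rings $R_n[j]$ and $R'_n[j']$ can be isomorphic only if $j=j'$. Thus a test with this $c$ shows that $A\in\cD$.

Now let $u\in\prod_nR_n$. Put $c(n)=1+v(\theta_n(u(n))-\pi(u)(n))$ if $n\in A$ and the difference is non-zero, and $c(n)=1$ otherwise. Take a test with this $c$ in which $u$ occurs. For $\cD$-many $n\in A$, the isomorphism that it provides is induced by $\theta_n$, by uniqueness. For these $n$ we get $v(\theta_n(u(n))-\pi(u)(n))\ge c(n)$, and so $\theta_n(u(n))=\pi(u)(n)$.
\end{proof}

We next say what it means for slaloms to capture $\pi$.

\begin{definition}\label{captured}
Let $k,W:\omega\to\omega\setminus\{0\}$. The system $\bm$ is \emph{$(k,W)$-captured} if $\pi_*(k)\ge k$ modulo $\cD$, and there are functions $\Lambda_n$ on $\prod_mR_m[k(m)]$ such that:
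\begin{enumerate}
\item $\Lambda_n(x)$ is a subset of $R'_n[k(n)]$ of size at most $W(n)$,
\item $\Lambda_n$ depends only on finitely many coordinates, all of which are $\ge n$,
\item for every $x$, we have $\pi(x)(n)\in\Lambda_n(x)$ for $\cD$-many $n$.
\end{enumerate}
In (3), $\pi(x)$ is taken modulo $(t')^k$. This makes sense because $\pi_*(k)\ge k$.
\end{definition}

The dependence on later coordinates in (2) is the main difficulty in dealing with an arbitrary ultrafilter. We will overcome it by choosing coordinates from the top down, in such a way that each sequence that we build stays uniformly distributed. The following finite lemma provides a single step. The first paragraph of its proof is the familiar extension of a homomorphism given on most points, as in \cite{BLR}.

Let $H,H'$ be finite rings with tuples $\bar u,\bar u'$ of the same length. For variables $x_1,\dots,x_6$ write $d_i=x_{2i-1}-x_{2i}$, and consider the equations
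\begin{equation}\label{eqs}
d_1=d_2,\qquad d_1=d_3,\qquad d_1d_2=d_3,\qquad d_1=u_l\quad(\text{for each }l).
\end{equation}
In $H'$ we read $u_l$ as $u'_l$. A sextuple from $H$ and a sextuple from $H'$ \emph{disagree} if one of these equations holds for one of them and fails for the other. Two sequences of length $108$ \emph{disagree} if they disagree on one of their $18$ consecutive blocks of length six.

\begin{lemma}\label{finite}
Suppose that the pairs $(u_l,u'_l)$ include $(0,0)$ and $(1,1)$, and that no injective ring homomorphism $H\to H'$ takes $\bar u$ to $\bar u'$. Then for any functions $f_1,\dots,f_{108}:H\to H'$ there are permutations $\beta_1,\dots,\beta_{108}$ of $H$ such that, for every $r\in H$, the sequences $\langle\beta_i(r)\rangle_i$ and $\langle f_i(\beta_i(r))\rangle_i$ disagree.
\end{lemma}

\begin{proof}
Consider the first block. Call $(h_1,\dots,h_6)$ \emph{bad} if it disagrees with $(f_1(h_1),\dots,f_6(h_6))$. Suppose that $E\subseteq H$ has size less than $|H|/3$ and that no sextuple from $H\setminus E$ is bad. Every $d\in H$ is a difference $h-h'$ with $h,h'\notin E$. By the first two equations in \eqref{eqs}, the elements
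\[
f_1(h)-f_2(h'),\qquad f_3(h)-f_4(h'),\qquad f_5(h)-f_6(h')
\]
are equal, their common value $\theta(d)$ depends only on $d$, and $\theta$ is injective. By the other equations, $\theta$ is multiplicative and takes $\bar u$ to $\bar u'$. In particular $\theta(0)=0$, so $f_1=f_2$ outside $E$. Given $d$ and $d'$, choose $h$ so that $h$, $h-d$ and $h-d-d'$ lie outside $E$. Then
\[
\theta(d)+\theta(d')=f_1(h)-f_1(h-d-d')=\theta(d+d').
\]
This contradicts the hypothesis.

Now take a maximal family of bad sextuples any two of which differ in all six coordinates. Let $E$ be the set of their entries. By maximality no sextuple from $H\setminus E$ is bad, so the family has at least $\lceil|H|/18\rceil$ members. The same holds for each of the $18$ blocks.

Partition $H$ into sets $I_1,\dots,I_{18}$ of size at most $\lceil|H|/18\rceil$. Assign to the elements of $I_j$ distinct members of the family for the $j$-th block. For each index $i$ in that block, this defines an injection of $I_j$ into $H$. Let $\beta_i$ be a permutation extending it.
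\end{proof}

The main result of this section reduces the passing of tests to the existence of slaloms.

\begin{proposition}\label{reduction}
Suppose that $(c,c',\bar u,\bar u')$ is a test for $\bm$, that $\bm$ is $(k,W)$-captured, and that
\[
k(n)\ge 2^nW(n)\max\{c(n),c'(n)\}\quad\text{for all }n.
\]
Then the test is passed.
\end{proposition}

\begin{proof}
Set $H_n=R_n[c(n)]$ and $H'_n=R'_n[c'(n)]$. Every product of finite sets carries the product of the uniform measures. We first replace the slaloms by single values.

\begin{claim}\label{single}
There are non-empty finite sets $Z_n$ and functions $f_n$ from $\Omega=\prod_m(H_m\times Z_m)$ to $H'_n$ such that:
\begin{enumerate}
\item $f_n$ depends only on finitely many coordinates, all of which are $\ge n$,
\item for all $(h,z)$ in a Borel set of measure one, $f_n(h,z)=\pi(h)(n)$ in $H'_n$ for $\cD$-many $n$.
\end{enumerate}
\end{claim}

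\begin{proof}
Say that $\Lambda\subseteq R'_n[k(n)]$ \emph{splits at $b$} if there are $e,e'\in\Lambda$ with
\[
b\le v(e-e')<b+c'(n).
\]
If $|\Lambda|\le W(n)$, then $v(e-e')$ takes fewer than $W(n)$ values on pairs of distinct elements of $\Lambda$. So $\Lambda$ splits at fewer than $W(n)$ of the numbers $ic'(n)$, for $i<2^nW(n)$. By averaging, one of these numbers, say $b(n)$, has the property that $\Lambda_n(x)$ splits at $b(n)$ only for a set of $x$ of measure at most $2^{-n}$. Note that $b+c'\le k$. Call $x$ \emph{good} if $\Lambda_n(x)$ splits at $b(n)$ for only finitely many $n$. By the Borel--Cantelli lemma, almost every $x$ is good.

Choose $a$ with $\pi_*(a)=b$ modulo $\cD$. Modulo $\cD$ we have $\pi_*(a+c)=b+c'\le k\le\pi_*(k)$, and hence $a+c\le k$. After changing $a$ on a set outside $\cD$, we may assume that $a+c\le k$ everywhere. Choose the representative $\lambda=\pi(t^a)$ so that $v(\lambda(n))=b(n)$ for all $n$.

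Let $Z_n=R_n[k(n)-a(n)-c(n)]$. Identify each of $R_n[a(n)]$, $H_n$ and $Z_n$ with a set of representatives in $R_n$. Every $x\in\prod_nR_n[k(n)]$ has a unique expression
\[
x=s+t^ah+t^{a+c}z
\]
with $s(n)\in R_n[a(n)]$, $h(n)\in H_n$ and $z(n)\in Z_n$. By Fubini's theorem we can fix $s$ so that $x$ is good for almost every $(h,z)$. Fix a representative $s'=\pi(s)$.

If $\Lambda_n(x)$ has an element $e$ with $v(e-s'(n))\ge b(n)$, take the first such $e$ in a fixed ordering of $R'_n[k(n)]$, and let $f_n(h,z)$ be the image of $(e-s'(n))/\lambda(n)$ in $H'_n$. Otherwise let $f_n(h,z)=0$. Clause (1) is clear.

Suppose that $x$ is good. For $\cD$-many $n$, the set $\Lambda_n(x)$ contains $\pi(x)(n)$, it does not split at $b(n)$, and
\[
\pi(x)(n)\equiv s'(n)+\lambda(n)\pi(h)(n)\pmod{(t'_n)^{b(n)+c'(n)}}.
\]
For such $n$ the element $e$ exists, and $v(e-\pi(x)(n))\ge b(n)$. As there is no splitting, $v(e-\pi(x)(n))\ge b(n)+c'(n)$. Hence $f_n(h,z)=\pi(h)(n)$.
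\end{proof}

Assume that the test is not passed. Then $\cD$ contains the set $A$ of all $n$ such that no injective homomorphism $H_n\to H'_n$ takes $\bar u(n)$ to $\bar u'(n)$. For $n\in A$, let $X_n$ be the set of all $\langle(h_i,z_i)\rangle_i\in\Omega^{108}$ such that $\langle h_i(n)\rangle_i$ and $\langle f_n(h_i,z_i)\rangle_i$ disagree, with respect to $\bar u(n)$ and $\bar u'(n)$. This set is clopen.

\begin{claim}\label{coupling}
There is a Borel probability measure on $\Omega^{108}$ which is concentrated on $\bigcap_{n\in A}X_n$ and all of whose $108$ marginals are the uniform measure on $\Omega$.
\end{claim}

\begin{proof}
Fix $M<\omega$. Choose all the $z_i$, and all the $h_i(n)$ for $n\ge M$, uniformly and independently. Then choose the $h_i(n)$ for $n=M-1,\dots,0$ in turn, as follows.

If $n\notin A$, choose them uniformly and independently. Suppose that $n\in A$. By Claim \ref{single}(1), the choices already made turn $f_n(h_i,z_i)$ into a function of $h_i(n)$ alone. Apply Lemma \ref{finite} to these $108$ functions, choose $r\in H_n$ uniformly, and set $h_i(n)=\beta_i(r)$.

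In both cases each $h_i(n)$ is uniform conditionally on all the earlier choices. So the resulting measure $\mu_M$ has uniform marginals, and $\mu_M(X_n)=1$ for $n\in A\cap M$. Any weak$^*$ cluster point of the $\mu_M$ is as required, because the $X_n$ are clopen.
\end{proof}

By Claim \ref{coupling}, there is a point of $\bigcap_{n\in A}X_n$ all of whose components satisfy Claim \ref{single}(2). Thus $\langle h_i(n)\rangle_i$ and $\langle\pi(h_i)(n)\rangle_i$ disagree for $\cD$-many $n$. Only finitely many equations are involved, so a single one witnesses this for $\cD$-many $n$. This is impossible, since $\pi$ induces an isomorphism from $\prod_{\cD}H_n$ onto $\prod_{\cD}H'_n$ taking $\bar u$ to $\bar u'$.
\end{proof}

\section{The forcing notion}\label{forcing}

We now define a forcing notion whose conditions are products of finite sets. We write $q\le p$ when $q$ is stronger than $p$.

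\begin{definition}\label{frame}
A \emph{frame} is a sequence $\langle(S_n,w_n,\rk_n):n<\omega\rangle$ such that:
\begin{enumerate}
\item $S_n$ is a non-empty finite set of natural numbers,
\item $w_n$ is an integer and $w_n\ge n+3+\prod_{m<n}|S_m|$,
\item $\rk_n$ maps the non-empty subsets of $S_n$ to $\omega$,
\item if $T'\subseteq T$ and $|T'|\ge2^{-w_n}|T|$, then $\rk_n(T')\ge\rk_n(T)-1$.
\end{enumerate}
\end{definition}

\begin{definition}
A condition $p\in\bQ$ consists of a frame and a sequence $\langle(T^p_n,d^p_n):n<\omega\rangle$ such that:
\begin{enumerate}
\item $\emptyset\ne T^p_n\subseteq S_n$, and $d^p_n\ge0$ is a real number,
\item setting $\nor_n(p)=\rk_n(T^p_n)-d^p_n$, for every $j<\omega$ we have $\nor_n(p)\ge2^{jw_n}$ for all but finitely many $n$.
\end{enumerate}
We let $q\le p$ if they have the same frame, and $T^q_n\subseteq T^p_n$ and $d^q_n\ge d^p_n$ for all $n$. We also add a weakest condition to $\bQ$. Below it, the generic filter chooses a frame and a sequence $\eta\in\prod_nS_n$, with $\eta(n)\in T^p_n$ for all $p$ in the filter.
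\end{definition}

\begin{notation}
Let $p$ be a condition other than the weakest one.
\begin{enumerate}
\item $[p]=\prod_nT^p_n$, and $\mu_p$ is the uniform product measure on $[p]$.
\item For $\sigma\in\prod_{n<h}T^p_n$, the condition $p^\sigma$ is obtained by replacing $T^p_n$ by $\{\sigma(n)\}$ for $n<h$.
\item $p$ is \emph{$j$-large from $h$} if $\nor_n(p)\ge2^{jw_n}$ for all $n\ge h$.
\item $q\le_{h,j}p$ means that $q\le p$, that $q$ and $p$ agree below $h$, and that $q$ is $j$-large from $h$.
\item $p$ \emph{essentially decides} a name $\tau$ for a ground model object if there is $h$ such that $p^\sigma$ decides $\tau$ for every $\sigma\in\prod_{n<h}T^p_n$.
\end{enumerate}
\end{notation}

For each $h$, the conditions $p^\sigma$ form a maximal antichain below $p$. Essential decision passes to stronger conditions. If $p_{i+1}\le_{h_i,j_i}p_i$, where the $h_i$ are strictly increasing and $j_i\to\infty$, then the coordinatewise limit is a condition below every $p_i$. We call it the \emph{fusion} of the sequence.

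If $p$ and $p'$ differ only in finitely many of the numbers $d_n$, then they force the same statements. Indeed, any extension of one becomes an extension of the other when finitely many $d_n$ are increased.

The next lemma is a quantitative form of the fact that a set of positive measure contains a large rectangle; compare \cite{Egg}.

\begin{lemma}\label{rectangle}
Fix a frame and non-empty sets $T_n\subseteq S_n$. Let $h\le H\le\omega$, and let $E\subseteq\prod_{h\le n<H}T_n$ be a closed set of measure at least $1/2$. Then there are $T'_n\subseteq T_n$ with $|T'_n|\ge2^{-w_n}|T_n|$ and $\prod_{h\le n<H}T'_n\subseteq E$.

In particular, if $E\subseteq[p]$ is closed and $\mu_p(E)\ge1/2$, then $[q]\subseteq E$ for some $q\le p$.
\end{lemma}

\begin{proof}
Suppose first that $H$ is finite. Put $\delta_H=1/2$ and $\delta_n=\delta_{n+1}-2^{-n-3}$, so that $\delta_n\ge1/4$. Starting with $E_H=E$, we choose by downward induction sets $E_n\subseteq\prod_{h\le m<n}T_m$ of measure at least $\delta_n$, with $E_n\times T'_n\subseteq E_{n+1}$.

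The section of $E_{n+1}$ at $z$ has measure at least $\delta_n$ for a proportion at least $2^{-n-3}$ of the points $z\in T_n$. There are at most $2^{w_n-n-3}$ possible sections. So one such section $E_n$ occurs for a set $T'_n$ of proportion at least $2^{-w_n}$. At the end $E_h\neq\emptyset$, and hence $\prod T'_n\subseteq E$.

For $H=\omega$, apply the finite case to the projections of $E$ and use K\"onig's lemma. The last assertion follows from Definition \ref{frame}(4).
\end{proof}

\begin{lemma}\label{pure}
Suppose that $j\ge1$, that $p$ is $(j+1)$-large from $h$, and that $\tau_i$, for $i<\omega$, are names for ordinals. Then some $q\le_{h,j}p$ essentially decides every $\tau_i$.
\end{lemma}

\begin{proof}
By fusion it is enough to treat a single name $\tau$.

\begin{claim}\label{halve}
There is $q\le_{h,j}p$ with the following property for every $\sigma\in\prod_{n<h}T^q_n$:
\begin{itemize}
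\item[$(*)$] if some $r\le q^\sigma$ essentially decides $\tau$ and has $\nor_n(r)\ge0$ for all $n\ge h$, then $q^\sigma$ essentially decides $\tau$.
\end{itemize}
\end{claim}

\begin{proof}
List the sequences $\sigma$ as $\sigma_1,\dots,\sigma_P$, and note that $P\le w_n$ for all $n\ge h$. We define $p=p_0\ge p_1\ge\dots\ge p_P$, all agreeing below $h$, such that
\begin{equation}\label{threshold}
\nor_n(p_i)\ge2^{(j+1)w_n-i}\quad\text{for all }n\ge h.
\end{equation}

Suppose that some $r\le p_{i-1}^{\sigma_i}$ essentially decides $\tau$ and satisfies the inequalities \eqref{threshold} required of $p_i$. Then let $p_i$ agree with $r$ from $h$ on. If there is no such $r$, obtain $p_i$ from $p_{i-1}$ by adding $\nor_n(p_{i-1})/2$ to $d_n$ for every $n\ge h$.

Let $q=p_P$, so that $q\le_{h,j}p$. In the first case $q^{\sigma_i}$ essentially decides $\tau$. In the second case, suppose that $r\le q^{\sigma_i}$ is as in $(*)$. Choose $H\ge h$ such that $r$ is $(j+1)$-large from $H$. Let $r'$ be obtained from $r$ by resetting $d_n$ to $d^{p_{i-1}}_n$ for $h\le n<H$. For these $n$ we have
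\[
\nor_n(r')\ge d^r_n-d^{p_{i-1}}_n\ge\nor_n(p_{i-1})/2.
\]
Thus $r'\le p_{i-1}^{\sigma_i}$ satisfies \eqref{threshold} and essentially decides $\tau$. This contradicts the case assumption.
\end{proof}

Apply the claim repeatedly, to get $p_{i+1}\le_{h_i,j+i}p_i$. Here $p_0=p$, $h_0=h$, and $h_{i+1}>h_i$ is such that $p_{i+1}$ is $(j+i+2)$-large from $h_{i+1}$. The fusion $q$ satisfies $q\le_{h,j}p$, and it has property $(*)$ at every $h_i$.

Call $\sigma\in\prod_{n<h_i}T^q_n$ \emph{settled} if $q^\sigma$ essentially decides $\tau$. Extensions of settled sequences are settled. We must show that every $\sigma$ of length $h$ is settled. Suppose that $\sigma$ is not.

If for some $i$ at least half of the extensions of $\sigma$ of length $h_i$ were settled, then Lemma \ref{rectangle} would give $r\le q^\sigma$ which essentially decides $\tau$ and has $\nor_n(r)\ge\nor_n(q)-1\ge0$ for $n\ge h$. This contradicts $(*)$. Hence the closed set of all $z\in[q^\sigma]$ such that no $z\rest h_i$ is settled has measure at least $1/2$. By Lemma \ref{rectangle}, it contains $[q']$ for some $q'\le q^\sigma$.

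Take $r\le q'$ deciding $\tau$. Choose $i$ with $\nor_n(r)\ge0$ for all $n\ge h_i$, and choose $z\in[r]$. By $(*)$ applied to $r^{z\rest h_i}$, the sequence $z\rest h_i$ is settled. This is a contradiction.
\end{proof}

Say that $q$ \emph{reads} a name $\dot f$ for a sequence of finite objects if it essentially decides each $\dot f(n)$. There is then a continuous function $F$ on $[q]$ such that $q$ forces $\dot f=F(\eta)$. By Lemma \ref{pure}, the conditions that read a given name are dense.

We turn to the property of $\bQ$ that has to survive iteration. For the rest of this section fix non-empty finite sets $Y_n$, and families $\cB_n$ of non-empty subsets of $Y_n$ such that any two members of $\cB_n$ are disjoint or comparable.

\begin{lemma}\label{pierce}
Let $Z$ be a random subset of $Y_n$ with at most $W$ elements, and let $\varepsilon>0$. There is $\Psi\subseteq Y_n$ with $|\Psi|\le W/\varepsilon$ such that every $B\in\cB_n$ disjoint from $\Psi$ meets $Z$ with probability less than $\varepsilon$.
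\end{lemma}

\begin{proof}
Consider the minimal members of $\cB_n$ among those that meet $Z$ with probability at least $\varepsilon$. They are pairwise disjoint, so there are at most $W/\varepsilon$ of them. Choose a point in each.
\end{proof}

\begin{definition}\label{preserve}
\begin{enumerate}
\item $\cC$ is the set of all $f=(e,\langle f(n):n<\omega\rangle)$ such that $e<\omega$, $f(n)\subseteq Y_n$ and $|f(n)|\le2^{e(n+1)}$. We code it as a closed subset of ${}^\omega\omega$, with $e$ as the first entry.
\item $\cG=\prod_n(\cB_n\cup\{\emptyset\})$. For $f\in\cC$ and $g\in\cG$, we write $f\sqsubseteq_kg$ if $f(n)\cap g(n)=\emptyset$ for all $n\ge k$.
\item $g$ \emph{covers} a model $M$ if for every $f\in\cC\cap M$ there is $k$ with $f\sqsubseteq_kg$.
\item A forcing notion $\bP$ \emph{preserves $\sqsubseteq$} if the following holds. Let $M\prec H(\chi)$ be countable and contain $\bP$ and the parameters, and let $g$ cover $M$. Let $\dot f_i\in M$, for $i<l$, be finitely many names for members of $\cC$. Let $\langle p_j:j<\omega\rangle\in M$ be decreasing, with $p_j$ forcing that the first $j$ entries of $\dot f_i$ are those of $f^*_i$. Suppose that $f^*_i\sqsubseteq_{k_i}g$ for $i<l$. Then some $M$-generic $q\le p_0$ forces that $g$ covers $M[G]$ and that $\dot f_i\sqsubseteq_{k_i}g$ for $i<l$.
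\end{enumerate}
\end{definition}

The relations $\sqsubseteq_k$ are closed and increasing, and the constant sequence $\emptyset$ covers every model. So the following is an instance of Shelah's preservation theorem, in the form given in \cite[Section 5]{Gold} and \cite[Theorem 6.1.13]{BJ}.

\begin{fact}\label{iteration}
A countable support iteration of proper forcing notions, each of which is forced to preserve $\sqsubseteq$, preserves $\sqsubseteq$.
\end{fact}

\begin{proposition}\label{Qpreserves}
The forcing notion $\bQ$ is proper and preserves $\sqsubseteq$.
\end{proposition}

\begin{proof}
Let $M$, $g$, $\dot f_i$, $p_j$ and $k_i$ be as in Definition \ref{preserve}(4). Properness will follow from the case in which $l=0$ and $g$ is constantly $\emptyset$. If $q$ reads $\dot f$ through $F$, put
\[
\gamma(q,\dot f,n)=\mu_q\{z:F(z)(n)\cap g(n)\neq\emptyset\}.
\]

\begin{claim}\label{diagonal}
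Suppose that $\dot f$ and $\langle r_j:j<\omega\rangle$ belong to $M$, and that every $r_j$ reads $\dot f$ and forces that $\dot f\in\cC$ has the same first entry $e$. Then for all sufficiently large $m$ we have $\gamma(r_m,\dot f,n)\le2^{-n}$ for all $n\ge m$.
\end{claim}

\begin{proof}
Working in $M$, apply Lemma \ref{pierce} with $\varepsilon=2^{-n}$ to the distribution of $\dot f(n)$ under $\mu_{r_j}$, and call the result $\Psi_j(n)$. The set $\Psi(n)=\bigcup_{j\le n}\Psi_j(n)$ has at most $2^{(e+2)(n+1)}$ elements. Since $g$ covers $M$, it is disjoint from $g(n)$ for all large $n$.
\end{proof}

List as $\dot f_i$, for $i\ge l$, all names in $M$ for members of $\cC$ whose first entry is decided by the weakest condition. Every member of $\cC\cap M[G]$ is the value of one of them. List as $\tau_i$, for $i\ge l$, all names for ordinals in $M$. We construct conditions $q_i\in M$, for $i\ge l$, and integers $m_i\ge i+3$, for $i<\omega$, such that $q_i$ reads $\dot f_{i'}$ for all $i'<i$, and
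\begin{equation}\label{invariant}
\gamma(q_i,\dot f_{i'},n)\le2^{-n}\quad\text{whenever }i'<i\text{ and }n\ge m_{i'}.
\end{equation}

To start, choose in $M$ conditions $r_j\le p_{j+1}$, other than the weakest one, which read $\dot f_0,\dots,\dot f_{l-1}$. Take $m\ge l+2$ as in Claim \ref{diagonal} for all these names. Put $q_l=r_m$, and $m_i=m$ for $i<l$. Note that $q_l$ forces $\dot f_i(n)=f^*_i(n)$ for $i<l$ and $n<m_i$. Put $h_{l-1}=0$.

Given $q_i$, choose in $M$, for each $j$, a number $h^j>h_{i-1}$ and a condition $r_j$ such that:
\begin{enumerate}
\item[(a)] $q_i$ is $(i+2)$-large from $h^j$,
\item[(b)] for every $\sigma$ of length $h^j$, the condition $q_i^\sigma$ decides $\dot f_{i'}(n)$ for all $i'<i$ and $n<j$,
\item[(c)] $r_j\le_{h^j,i+1}q_i$, and $r_j$ reads $\dot f_i$ and essentially decides $\tau_i$.
\end{enumerate}
This is possible by Lemma \ref{pure}. Take $m\ge i+3$ as in Claim \ref{diagonal} for $\dot f_0,\dots,\dot f_i$. Put $q_{i+1}=r_m$, $h_i=h^m$ and $m_i=m$. For $n\ge m$, the new instances of \eqref{invariant} hold by the choice of $m$. For $n<m$ and $i'<i$, clauses (b) and (c) give $\gamma(q_{i+1},\dot f_{i'},n)=\gamma(q_i,\dot f_{i'},n)$.

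Let $q^*$ be the fusion of the $q_i$. It forces each $\tau_i$ into a finite set that belongs to $M$, so it is $M$-generic. It reads each $\dot f_i$, say through $F_i$. Each $F_i(z)(n)$ depends on finitely many coordinates of $z$, so \eqref{invariant} gives $\gamma(q^*,\dot f_i,n)\le2^{-n}$ for $n\ge m_i$. As $\sum_i\sum_{n\ge i+3}2^{-n}=1/2$, the closed set
\[
\{z\in[q^*]:F_i(z)(n)\cap g(n)=\emptyset\text{ for all }i\text{ and all }n\ge m_i\}
\]
has measure at least $1/2$. By Lemma \ref{rectangle} it contains $[q]$ for some $q\le q^*$. This $q$ forces that $g$ covers $M[G]$. By the choice of $q_l$, it also forces $\dot f_i\sqsubseteq_{k_i}g$ for $i<l$.
\end{proof}

We will use the preservation theorem only through the following consequence.

\begin{corollary}\label{localize}
Let $\bP$ be a countable support iteration of $\bQ$, and let $\dot y$ be a $\bP$-name for a member of $\prod_nY_n$. There are sets $\Psi(n)\subseteq Y_n$ with $|\Psi(n)|\le2^{(n+1)^2}$ that have the following property. If $g\in\cG$ and $g(n)\cap\Psi(n)=\emptyset$ for all $n$, then some condition forces that $\dot y(n)\notin g(n)$ for all but finitely many $n$.
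\end{corollary}

\begin{proof}
Take a countable $M\prec H(\chi)$ containing $\bP$, $\dot y$ and the parameters, and list $\cC\cap M$ as $\langle f_i:i<\omega\rangle$. Let $\Psi(n)$ be the union of those $f_i(n)$, for $i\le n$, which have at most $2^{(n+1)^2}/(n+1)$ elements. Each $f_i(n)$ is contained in $\Psi(n)$ for all large $n$. So any $g$ as in the statement covers $M$. By Fact \ref{iteration} and Proposition \ref{Qpreserves}, some condition forces that $g$ covers $M[G]$. Apply this to the sequence of singletons $\{\dot y(n)\}$.
\end{proof}

\section{A rigidity result}\label{rigidity}

In this section we show that an iteration of $\bQ$ makes every system trivial. We first construct the frames that we need. Their purpose is that every condition leaves a whole block of consecutive digits of the generic element free.

\begin{lemma}\label{rank}
For all positive integers $\kappa,k,w,L$ there is $N\ge k$ with the following property. If $R$ is a compact valuation ring whose residue field has at most $\kappa$ elements, then there is a function $\rk$ from the non-empty subsets of $R[N]$ to $\omega$ such that:
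\begin{enumerate}
\item $\rk(R[N])=L$,
\item if $T'\subseteq T$ and $|T'|\ge2^{-w}|T|$, then $\rk(T')\ge\rk(T)-1$,
\item if $\rk(T)\ge1$, then there is a ball $B$ of some level $a\le N-k$ such that every ball $B'\subseteq B$ of level $a+k$ meets $T$ and has $\rk(T\cap B')\ge\rk(T)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\ell$ with $2^{-wL}(1+\kappa^{-k}/2)^\ell>1$, and put $N=L\ell k$. Let $\rk(T)$ be the largest $r$ with $1\le r\le L$ such that $T$ is contained in a ball of level at most $N-r\ell k$ and has density at least $2^{-w(L-r)}$ in it. If there is no such $r$, let $\rk(T)=0$. Clauses (1) and (2) are immediate.

For (3), let $r=\rk(T)$, as witnessed by a ball $B_0$. Suppose that $T$ has density $\delta$ in $B_i$, and has density less than $\delta/2$ in some ball lying $k$ levels further inside $B_i$. Then it has density at least $\delta(1+\kappa^{-k}/2)$ in another such ball, which we call $B_{i+1}$. By the choice of $\ell$, this process stops at some $B=B_i$ with $i<\ell$. Every ball $B'$ lying $k$ levels inside $B$ has level at most $N-(r-1)\ell k$, and $T$ has density at least $2^{-w(L-r+1)}$ in it.
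\end{proof}

We are now in a position to prove the main theorem.

\begin{theorem}\label{main}
Assume $\CH$, and let $\bP=\bP_{\omega_2}$ be the countable support iteration of $\bQ$ of length $\omega_2$. Then $\bP$ preserves cardinals, and in $V^{\bP}$ every system is trivial.
\end{theorem}

\begin{proof}
The iterands are proper and have size continuum. We use the standard facts on such iterations over a model of $\CH$; see \cite{Abr,BJ}. Namely, $\bP$ is proper and $\aleph_2$-c.c., $\CH$ holds in $V[G_\alpha]$ for $\alpha<\omega_2$, and no real appears for the first time at a stage of uncountable cofinality. Moreover, the quotient of $\bP$ by an initial segment is equivalent to a countable support iteration of $\bQ$.

A compact valuation ring is the inverse limit of its finite quotients. So the two sequences of rings in a system, the members of their products, and the tests are all coded by reals. In each model we interpret the rings as these inverse limits.

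By Lemma \ref{trivial}, it is enough to show that all tests are passed. Suppose that $p$ forces that $(c,c',\bar u,\bar u')$ is a test for a system $\bm$ and is not passed. By the facts just listed and the usual closure argument, there is $\alpha<\omega_2$ of cofinality $\omega_1$ such that $p\in\bP_\alpha$ and $p$ forces the following:
\begin{itemize}
\item the sequences of rings and the test are coded in $V[G_\alpha]$,
\item $\cD\cap V[G_\alpha]$ belongs to $V[G_\alpha]$,
\item $\pi$ restricts to an isomorphism between the ultraproducts computed in $V[G_\alpha]$, and this restriction belongs to $V[G_\alpha]$.
\end{itemize}
Fix a generic $G_\alpha$ containing $p$, and work in $V[G_\alpha]$. We may choose $\alpha$ so that the restrictions have $\bP_\alpha$-names. They form a system $\bm_\alpha$, the given test is not passed for $\bm_\alpha$, and the rest of the iteration forces that $\bm$ extends $\bm_\alpha$. We keep the letters $\cD$ and $\pi$ for the restrictions.

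Let $\kappa_n$ be the larger of the sizes of the residue fields of $R_n$ and $R'_n$. Define by recursion on $n$
\begin{align*}
P_n&=\prod_{m<n}\kappa_m^{N(m)}, & w_n&=n+3+P_n,\\
W(n)&=P_n\,2^{(n+1)^2+n+2}, & k(n)&=2^nW(n)\max\{c(n),c'(n)\},
\end{align*}
and let $N(n)$ be given by Lemma \ref{rank} for $\kappa_n$, $k(n)$, $w_n$ and $L=2^{nw_n}$. These numbers do not change if we replace $\bm$ by $\bm^{-1}$ and reverse the test. Since $\pi_*$ preserves the order, we may therefore assume that $\pi_*(k)\ge k$ modulo $\cD$.

By Proposition \ref{reduction}, applied in $V[G_\alpha]$, the next claim gives the desired contradiction.

\begin{claim}\label{capture}
The system $\bm_\alpha$ is $(k,W)$-captured.
\end{claim}

\begin{proof}
Let $S_n=R_n[N(n)]$, identified with a set of natural numbers, and let $\rk_n$ be given by Lemma \ref{rank}. Together with the $w_n$ this is a frame. Let $q_0\in\bQ$ be the condition in this frame with $T_n=S_n$ and $d_n=0$ for all $n$. We force below $q_0$ at stage $\alpha$. Fix representatives in $R_n$ for the elements of $S_n$, and use them to view the generic sequence $\eta$ as a member of $\prod_nR_n$.

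Fix a representative $J=\pi_*(N)$. Let $Y_n=R'_n[J(n)]$, and let $\cB_n$ be the family of balls in $Y_n$. Let $\dot y$ be a name, in the rest of the iteration, for the image of $\pi(\eta)$ in $\prod_nY_n$. Corollary \ref{localize}, applied in $V[G_{\alpha+1}]$, gives a $\bQ$-name $\dot\Psi$ which $q_0$ forces to be as in that corollary for $\dot y$.

Choose $q\le q_0$ which reads $\dot\Psi$, say through $F$. Write $T_n=T^q_n$. Let $H(n)>n$ be such that $F(z)(n)$ depends only on $z\rest H(n)$.

The set $I=\{n:\rk_n(T_n)=0\}$ is finite. For $n\notin I$, let $s(n)+t_n^{a(n)}R_n$ be a ball as in Lemma \ref{rank}(3) for $T_n$. For $n\in I$ put $s(n)=0$ and $a(n)=0$. Thus $a+k\le N$. For $x\in\prod_nR_n[k(n)]$, let $q_x$ be obtained from $q$ by intersecting $T_n$ with the ball
\[
s(n)+t_n^{a(n)}x(n)+t_n^{a(n)+k(n)}R_n
\]
for each $n\notin I$. Each rank drops by at most one, so $q_x$ is a condition below $q$.

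Fix representatives $s'=\pi(s)$, $\lambda=\pi(t^a)$ and $a'=\pi_*(a)$. Modulo $\cD$ we have $a'+k\le\pi_*(a+k)\le J$. So the set
\[
A_0=\{n:v(\lambda(n))=a'(n)\text{ and }a'(n)+k(n)\le J(n)\}
\]
belongs to $\cD$. For $n\in A_0$ and $e\in R'_n[k(n)]$, let $B_n(e)\in\cB_n$ be the ball of level $a'(n)+k(n)$ around $s'(n)+\lambda(n)e$. Distinct $e$ give disjoint balls. Since $\pi$ is a ring isomorphism in the final model and $\pi_*(k)\ge k$, for each $x\in V[G_\alpha]$ we have
\begin{equation}\label{forced}
q_x\Vdash\text{``}\dot y(n)\in B_n(\pi(x)(n))\text{ for $\cD$-many }n\text{''}.
\end{equation}
Here the forcing relation is that of the rest of the iteration, $\cD$ is the final ultrafilter, and the sequence $\pi(x)$ is chosen in $V[G_\alpha]$.

We now define the slaloms. Let $n\in A_0$ and $\sigma\in\prod_{m<n}T_m$. Consider the random set $F(\sigma^\frown z)(n)$, where $z$ is uniformly distributed in $\prod_{m\ge n}T^{q_x}_m$. Its distribution depends only on $\sigma$ and on the restriction of $x$ to $[n,H(n))$. Apply Lemma \ref{pierce} with $\varepsilon=2^{-n-2}$, making the choice depend only on this distribution. Let $\Phi_n(x)$ be the union of the resulting sets over all $\sigma$. Then $|\Phi_n(x)|\le W(n)$. Put
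\[
\Lambda_n(x)=\{e\in R'_n[k(n)]:B_n(e)\cap\Phi_n(x)\ne\emptyset\}.
\]
For $n\notin A_0$ put $\Lambda_n(x)=\emptyset$. Clauses (1) and (2) of Definition \ref{captured} hold.

Suppose that clause (3) fails for $x$. Then
\[
A=\{n\in A_0:\pi(x)(n)\notin\Lambda_n(x)\}
\]
belongs to $\cD$. Let $g(n)=B_n(\pi(x)(n))$ for $n\in A$, and $g(n)=\emptyset$ otherwise. For $n\in A$ the ball $g(n)$ misses $\Phi_n(x)$. Conditioning on $z\rest n$, we get
\[
\mu_{q_x}\{z:F(z)(n)\cap g(n)\ne\emptyset\}\le2^{-n-2}
\]
for all $n$. These bounds add up to $1/2$. So by Lemma \ref{rectangle} there is $q'\le q_x$ which forces that $\dot\Psi(n)\cap g(n)=\emptyset$ for all $n$. By the choice of $\dot\Psi$, some extension of $q'$ in the rest of the iteration forces that $\dot y(n)\notin g(n)$ for all but finitely many $n$. As $A\in\cD$ and $\cD$ is non-principal, this contradicts \eqref{forced}.
\end{proof}

This completes the proof of Theorem \ref{main}.
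\end{proof}

To pass from rings to fields, we use the fact that a single formula in the language of rings defines the valuation ring in every non-archimedean local field \cite{CDLM}. It follows that an isomorphism between ultraproducts of such fields restricts to an isomorphism between the ultraproducts of their valuation rings.

\begin{corollary}\label{fields}
If $\ZFC$ is consistent, then so is $\ZFC$ together with the following statements.
\begin{enumerate}
\item Let $\cD$ be a non-principal ultrafilter on $\omega$, and let $K_n$ and $K'_n$ be non-archimedean local fields. Then every field isomorphism $\prod_{\cD}K_n\to\prod_{\cD}K'_n$ is the ultraproduct of isomorphisms $K_n\to K'_n$, defined for $\cD$-many $n$.
\item For every non-principal ultrafilter $\cD$ on the primes,
\[
\prod_{\cD}\mathbf Q_p\ncong\prod_{\cD}\mathbf F_p((t)).
\]
\item For every non-principal ultrafilter $\cD$ on $\omega$ and every sequence of primes $p_n$, the field $\prod_{\cD}\mathbf Q_{p_n}$ has no automorphism other than the identity.
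\end{enumerate}
\end{corollary}

\begin{proof}
Clause (1) holds in the model of Theorem \ref{main}, by the preceding paragraph. Clause (2) follows because $\mathbf Q_p$ and $\mathbf F_p((t))$ have different characteristics. Clause (3) follows because $\mathbf Q_p$ has no non-trivial automorphism.
\end{proof}

Under $\CH$ the two fields in (2) are isomorphic for every $\cD$, by \cite{AK}. So the existence of a non-principal ultrafilter on the primes for which the Ax--Kochen isomorphism holds is independent of $\ZFC$.

\begin{remark}
In the model of Theorem \ref{main} the continuum is $\aleph_2$. The proof does not give the same conclusion with a larger continuum, and it does not cover ultrapowers of the real field.
\end{remark}

\end{document}
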